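\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Structural stability of group actions without expansivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

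\begin{abstract}
We prove that a $C^1$ action of a finitely generated group on a closed manifold is $C^1$-structurally stable and topologically stable as soon as it has the Lipschitz shadowing property. For word hyperbolic groups we derive this property from a transversality condition, which extends the Robbin--Robinson theorem to these groups. As an application, the Hitchin representations of a closed surface group act stably on the whole projective space, and all these actions are topologically conjugate.
\end{abstract}

\section*{Introduction}

An action $\rho$ of a finitely generated group $\Gamma$ on a closed manifold $M$ is \emph{$C^1$-structurally stable} if every action $\sigma$ whose generators are $C^1$-close to those of $\rho$ is conjugate to $\rho$ by a homeomorphism $h$ of $M$:
\[h\circ\sigma(\gamma)=\rho(\gamma)\circ h\qquad\text{for all }\gamma\in\Gamma.\]

The case $\Gamma=\Z$ is well understood. Robbin \cite{Ri} and Robinson \cite{Rs} proved that Axiom A and strong transversality imply stability, and Ma\~n\'e \cite{Ma88} proved the converse. Pilyugin and Tikhomirov \cite{PT} characterized the same diffeomorphisms by the Lipschitz shadowing property.

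In 1967 Smale \cite{Sm} proposed to develop this theory for other groups. Pugh and Shub \cite{PS} obtained an $\Omega$-stability theorem for Axiom A actions, and Fleming \cite{Fl} derived semistability from the vanishing of certain cohomology groups.

The general conjugacy theorems which came later rest on expansion. Sullivan's theorem \cite{Su} and its extension by Kapovich, Kim and Lee \cite{KKL} give the stability of a compact invariant set, each point of which is expanded by some element of the group. For an Anosov subgroup of a Lie group this is the limit set, which is usually a small part of the flag manifold. The topological stability theorems of Chung and Lee \cite{CL} and of Mann, Manning and Weisman \cite{MMW} also concern expansive actions.

Stable actions which are not expansive do exist, for instance the action of a free group on the circle built by Iglesias and Portela \cite{IP}. To our knowledge, however, the Robbin--Robinson theorem has had no counterpart for group actions: a general condition which gives a conjugacy on the whole manifold, and which allows wandering sets and saddles of several indices. We give such a condition for every finitely generated group.

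\begin{theorem}[Main result]\label{thm:main}
Let $\rho$ be a $C^1$ action of a finitely generated group on a closed connected manifold. If $\rho$ has the Lipschitz shadowing property, then it is $C^1$-structurally stable and topologically stable.
\end{theorem}

For hyperbolic groups, the hypothesis can be checked on stable subspaces.

\begin{theorem}\label{thm:hyp}
A $C^1$ action of a word hyperbolic group on a closed connected manifold which satisfies the strong transversality condition has the Lipschitz shadowing property. It is therefore $C^1$-structurally stable and topologically stable. For free groups, strong transversality and Lipschitz shadowing are equivalent.
\end{theorem}

The definitions are given in \S\ref{sec:def}. For $\Gamma=\Z$, Theorem \ref{thm:hyp} contains the Robbin--Robinson theorem and Nitecki's topological stability theorem \cite{Ni}. In \S\ref{sec:app} we apply it to Anosov representations, and we show that every Hitchin representation acts on $\mathbb P(\R^n)$ like a Fuchsian group on binary forms, up to a homeomorphism. Both theorems give sufficient conditions for stability. We do not prove an analogue of Ma\~n\'e's converse.

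The proof starts from the Robbin--Robinson scheme in the form that Berger and Kocsard \cite{BK} gave it for inverse limits of endomorphisms. One embeds $TM$ in a trivial bundle, smooths the derivative, and finds the conjugacy by a contraction. Injectivity comes from a Lipschitz bound for the uniform distance between orbits. Two obstacles appear for groups.

First, relations make the linearized conjugacy equation overdetermined, so the right inverse used in \cite{Ri,Rs,BK} is not available. We build instead an approximate projection onto the solutions of the homogeneous equation. We solve the conjugacy equation up to an error term, and then use shadowing to show that the error vanishes (\S\ref{sec:main}).

Second, we have no invariant plane fields from which to build this projection. We select local projections by convexity and average them, which is close in spirit to Tikhomirov's recent method for a single map \cite{Ti}. As $\Gamma$ need not be amenable, the averaging relies on a counting lemma: each orbit has a bounded number of places where averaging is needed (\S\ref{sec:avg}).

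\section{Notations and definitions}\label{sec:def}

Throughout, $M$ is a closed connected smooth manifold of dimension $m\ge1$, embedded in some $\R^N$. Distances are measured with the Euclidean norm $|\cdot|$, and $\|\cdot\|$ denotes uniform norms and operator norms.

The group $\Gamma$ has a finite symmetric generating set $S$ which contains the identity $e$. We put $B_r=S^r$. The Cayley graph joins $\gamma$ to $s\gamma$, for $s\in S\setminus\{e\}$. Its metric $d$ is right invariant, and the ball of radius $r$ centered at $\gamma$ is $B_r\gamma$. We fix a $C^1$ action $\rho$ and write $\gamma x$ for $\rho(\gamma)(x)$. For other actions we write $\sigma_\gamma=\sigma(\gamma)$.

\subsection{Stability and shadowing}

Two actions are $C^k$-close if their values on $S$ are $C^k$-close. The action $\rho$ is \emph{topologically stable} if for every $\eta>0$, every action $\sigma$ by homeomorphisms which is sufficiently $C^0$-close to $\rho$ admits a continuous surjection $h\colon M\to M$ with $h\circ\sigma_\gamma=\rho(\gamma)\circ h$ for all $\gamma$ and $\|h-\id\|\le\eta$.

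As in \cite{OT}, a \emph{$\delta$-pseudo-orbit} is a family $(x_\gamma)_{\gamma\in\Gamma}$ in $M$ such that $|x_{s\gamma}-sx_\gamma|\le\delta$ for all $s\in S$ and $\gamma\in\Gamma$. The action has the \emph{Lipschitz shadowing property} if there are $L,\delta_0>0$ such that every $\delta$-pseudo-orbit with $\delta\le\delta_0$ admits a point $y\in M$ with $|x_\gamma-\gamma y|\le L\delta$ for all $\gamma$. This does not depend on the choice of $S$.

We will only use the following version on finite windows, which is formally weaker.
\begin{itemize}
\item[$(W)$] There is $L>0$ with the following property. For every $r$ there is $\delta_r>0$ such that every $\delta$-pseudo-orbit with $\delta\le\delta_r$ admits a point $y\in M$ with $|x_\gamma-\gamma y|\le L\delta$ for all $\gamma\in B_r$.
\end{itemize}

\subsection{The linearized action}

Let $\pi\colon\cU\to M$ be the nearest point retraction of a small tubular neighborhood of $M$. Put
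\[f_\gamma=\rho(\gamma)\circ\pi\colon\cU\to M,\qquad A_\gamma(x)=D_xf_\gamma\in\End(\R^N)\quad(x\in M).\]
Then $A_{\beta\gamma}(x)=A_\beta(\gamma x)A_\gamma(x)$, and $A_e(x)$ is the orthogonal projection onto $T_xM$.

A family $(x_\gamma)$ in $\cU$ with $|x_{s\gamma}-f_s(x_\gamma)|\le\delta$ for all $s$ and $\gamma$ will also be called a $\delta$-pseudo-orbit. Since $e\in S$, it is $\delta$-close to $(\pi(x_\gamma))$, which is a $2\delta$-pseudo-orbit in $M$. After increasing $L$, property $(W)$ therefore holds for pseudo-orbits in $\cU$.

For $x\in M$ and $w\colon\Gamma\to\R^N$, we define
\[\nabla_xw(s,\gamma)=w(s\gamma)-A_s(\gamma x)w(\gamma),\qquad(s,\gamma)\in S\times\Gamma.\]
The solutions of $\nabla_xw=0$ are the functions
\[\hat\xi(\gamma)=A_\gamma(x)\xi,\qquad\xi\in T_xM.\]
We denote by $\ell^\infty$ the space of bounded functions from $\Gamma$ to $\R^N$.

\subsection{Strong transversality}

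Let $\Gamma$ be word hyperbolic. Given $x\in M$ and a point $\zeta$ of the boundary $\partial\Gamma$ of the Cayley graph, take a geodesic ray $(\gamma_k)_k$ converging to $\zeta$ and put
\[E^s(x,\zeta)=\{\xi\in T_xM:\ \hat\xi(\gamma_k)\to0\}.\]
By the Morse lemma \cite[III.H]{BH}, every quasi-geodesic ray converging to $\zeta$ defines the same subspace.

Subspaces $E_1,\dots,E_k$ of a vector space $V$ are \emph{in general position} if the map $V\to\prod_iV/E_i$ is onto. Equivalently, the sum of their annihilators in $V^*$ is direct. This property is preserved when the $E_i$ are enlarged.

The action satisfies the \emph{strong transversality condition} if, for every $x\in M$ and all pairwise distinct $\zeta_1,\dots,\zeta_k\in\partial\Gamma$, the subspaces $E^s(x,\zeta_i)$ are in general position in $T_xM$. Conditions involving several invariant manifolds through one point go back to Przytycki's work on endomorphisms \cite{Pr}.

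\begin{example}
For $\Gamma=\Z$ the boundary has two points, and the condition reads $E^s(x)+E^u(x)=T_xM$ for every $x$. Ma\~n\'e \cite{Ma77} proved that this is equivalent to Axiom A together with the usual strong transversality. For this reason our definition needs no separate Axiom A.
\end{example}

\begin{example}
Let a convex cocompact group of isometries of $\mathbb H^{m+1}$ act on the whole sphere at infinity, and identify $\partial\Gamma$ with its limit set. Then $E^s(x,\zeta)$ is the full tangent space unless $x=\zeta$, so the condition holds.
\end{example}

\section{Applications of Theorem \ref{thm:hyp}}\label{sec:app}

\subsection{Anosov representations}

Let $G$ be a connected semisimple Lie group with finite center, and let $P$ be a parabolic subgroup which is conjugate to its opposite. A $P$-Anosov representation $\rho\colon\Gamma\to G$ of a hyperbolic group comes with a continuous equivariant limit map $\psi\colon\partial\Gamma\to G/P$. We use the following property \cite[Theorem 5.47]{KLP}. If $(\gamma_k)$ is a geodesic ray from $e$ to $\zeta$, then the minimal expansion of the derivative of $\rho(\gamma_k)$ at $\psi(\zeta)$ tends to infinity. (Inversion identifies our Cayley graph with the left invariant one of \cite{KLP}.)

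Let $U_\zeta$ be the unipotent radical of the stabilizer of $\psi(\zeta)$, and let $\mathfrak u_\zeta$ be its Lie algebra.

\begin{corollary}\label{cor:anosov}
Let $G$ act smoothly on $M$, and let $\rho$ be $P$-Anosov. Suppose that for every $x\in M$ and all pairwise distinct $\zeta_1,\dots,\zeta_k$, the spaces $T_x(U_{\zeta_i}x)$ are in general position in $T_xM$. Then the action of $\Gamma$ on $M$ is $C^1$-structurally stable and topologically stable.
\end{corollary}

\begin{proof}
The Killing form identifies, equivariantly, the cotangent space of $G/P$ at $\psi(\zeta)$ with $\mathfrak u_\zeta$. The expansion of the tangent space thus gives $\Ad(\rho(\gamma_k))Y\to0$ for every $Y\in\mathfrak u_\zeta$. The map $\rho(\gamma_k)$ sends the vector field on $M$ generated by $Y$ to the one generated by $\Ad(\rho(\gamma_k))Y$. As $M$ is compact, $T_x(U_\zeta x)\subset E^s(x,\zeta)$. So Theorem \ref{thm:hyp} applies.
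\end{proof}

When $P$ is minimal and $M$ is a flag manifold of $G$, the orbits of $U_\zeta$ are the Schubert cells of $\psi(\zeta)$. The hypothesis then says that the Schubert cells of the limit flags meet in general position.

\begin{remark}
The Anosov property alone is not enough. Barbot \cite{Ba} showed that a Fuchsian surface group in $\mathrm{SL}_2(\R)\subset\mathrm{SL}_3(\R)$ is Anosov for the Borel subgroup and has small irreducible deformations. It fixes a point of $\mathbb P(\R^3)$ and these deformations do not. So its action on $\mathbb P(\R^3)$ is not structurally stable.
\end{remark}

\subsection{Hitchin representations on projective space}

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$, and let $n\ge2$. A representation of $\Gamma$ in $\PSL_n(\R)$ is \emph{Fuchsian} if it is the composition of a discrete faithful representation in $\PSL_2(\R)$ with the action on binary forms of degree $n-1$. It is \emph{Hitchin} if it can be deformed to a Fuchsian one.

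The action on the limit curve is stable \cite{La,KKL}, and the quotients of the domains of discontinuity of Guichard and Wienhard keep their topological type under deformation \cite{GW}. The next result treats the whole projective space at once, and allows perturbations which are not projective.

\begin{theorem}\label{thm:hitchin}
The action of every Hitchin representation on $\mathbb P(\R^n)$ is $C^1$-structurally stable and topologically stable. Any two Hitchin representations of $\Gamma$ in $\PSL_n(\R)$ are conjugate by a homeomorphism of $\mathbb P(\R^n)$.
\end{theorem}

\begin{proof}
By Labourie \cite[Theorems 1.4 and 4.1]{La}, a Hitchin representation is Anosov for the Borel subgroup, and its limit map $\psi=(\psi^1\subset\dots\subset\psi^n=\R^n)$ has the following property. For pairwise distinct $\zeta_i$ and $n_1+\dots+n_k\le n$, the sum of the spaces $\psi^{n_i}(\zeta_i)$ is direct. The dual representation is Hitchin as well, with limit flags $(\psi^{n-j}(\zeta)^\perp)_j$. Hence
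\begin{equation}\label{eq:frenet}
\text{the sum of the spaces }\psi^{n-n_i}(\zeta_i)^\perp\text{ is direct whenever }\textstyle\sum_in_i\le n.
\end{equation}

Fix $x=[v]$ and pairwise distinct $\zeta_1,\dots,\zeta_k$. Let $j_i$ be the least integer such that $v\in\psi^{j_i}(\zeta_i)$. The orbit $U_{\zeta_i}x$ is open in $\mathbb P(\psi^{j_i}(\zeta_i))$. Under the identification of the cotangent space at $x$ with the hyperplane $v^\perp\subset(\R^n)^*$, its conormal space is $\psi^{j_i}(\zeta_i)^\perp$.

Suppose that $\sum_i(n-j_i)\ge n$, and choose $0\le n_i\le n-j_i$ with sum $n$. By \eqref{eq:frenet} the spaces $\psi^{n-n_i}(\zeta_i)^\perp$ span $(\R^n)^*$. This is absurd, since they lie in $v^\perp$. So $\sum_i(n-j_i)<n$, and by \eqref{eq:frenet} the sum of the conormal spaces is direct. Corollary \ref{cor:anosov} gives the first assertion.

It follows that each topological conjugacy class is open in the space of Hitchin representations. So the class is constant on each connected component, and each component contains a Fuchsian representation. Finally, Teichm\"uller space is connected, so any two Fuchsian representations are joined by a path of Fuchsian representations, up to conjugation by $\mathrm{PGL}_2(\R)$.
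\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:main}

In this section and the next one, we assume that $\rho$ satisfies $(W)$.

\subsection{Reduction to the correction of almost equivariant maps}

Let $\sigma$ be an action of $\Gamma$ by homeomorphisms on a topological space $X$. The \emph{defect} of a map $h\colon X\to\cU$ is
\[\cE(h)=\sup_{x\in X,\ s\in S}|h(\sigma_sx)-f_s(h(x))|.\]
As $e\in S$, the defect vanishes if and only if $h$ takes its values in $M$ and is equivariant.

When $X=M$, we use Robbin's metric \cite{Ri,BK} and the associated Lipschitz constant of a map $v\colon M\to\R^N$:
\[d_\infty(x,x')=\sup_{\gamma\in\Gamma}|\sigma_\gamma x-\sigma_\gamma x'|,\qquad
\Lambda(v)=\sup_{x\ne x'}\frac{|v(x)-v(x')|}{d_\infty(x,x')}.\]
Every $\sigma_\gamma$ is an isometry of $d_\infty$, and $|x-x'|\le d_\infty(x,x')$.

\begin{proposition}\label{prop:correct}
There are $\delta_0,C>0$, depending only on $\rho$, with the following properties.
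\begin{itemize}
\item[$(a)$] For every $(X,\sigma)$ and every continuous $\phi\colon X\to M$ with $\delta:=\cE(\phi)\le\delta_0$, there is a continuous $h\colon X\to M$ with $\cE(h)=0$ and $\|h-\phi\|\le C\delta$.
\item[$(b)$] If $X=M$, $\phi=\id$ and $\sigma$ is a $C^1$ action sufficiently $C^1$-close to $\rho$, then $h$ can be chosen so that moreover $\Lambda(h-\id)\le1/2$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $(a)$ with $X=M$ and $\phi=\id$. The map $h$ is close to the identity, so it has degree one modulo $2$ and is onto. This is topological stability.

In the situation of $(b)$, put $v=h-\id$ and suppose that $h(x)=h(x')$. By equivariance, $h(\sigma_\gamma x)=h(\sigma_\gamma x')$ for every $\gamma$. Thus
\[|\sigma_\gamma x-\sigma_\gamma x'|=|v(\sigma_\gamma x)-v(\sigma_\gamma x')|\le\tfrac12d_\infty(x,x').\]
Taking the supremum over $\gamma$ gives $x=x'$. So $h$ is a homeomorphism.
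\end{proof}

Let us also apply $(a)$ to the discrete space $X=\Gamma$, with $\Gamma$ acting by left multiplication. A map $\phi$ of small defect is then a pseudo-orbit, and an equivariant map is an orbit. We obtain:

\begin{corollary}\label{cor:window}
Property $(W)$ is equivalent to the Lipschitz shadowing property.
\end{corollary}

The rest of this section proves Proposition \ref{prop:correct}.

\subsection{A contraction built from an averaging operator}

The following proposition takes the place of the right inverse of \cite{BK}. It is proved in \S\ref{sec:avg}.

\begin{proposition}\label{prop:avg}
For every $\eps>0$ there are $R\ge1$ and smooth maps $W_\beta\colon M\to\End(\R^N)$, $\beta\in B_R$, with $\sum_\beta W_\beta=I$ and the following property. Put
\[\Pi_\beta(x)=W_\beta(x)A_{\beta^{-1}}(\beta x),\qquad
\Pi_xw(\gamma)=\sum_{\beta\in B_R}\Pi_\beta(\gamma x)\,w(\beta\gamma).\]
Then for every $x\in M$, the operator $\Pi_x$ of $\ell^\infty$ satisfies
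\[\|\Pi_x\|\le3m,\qquad\|\nabla_x\Pi_x\|\le\eps,\qquad\|\Pi_x^2-\Pi_x\|\le\eps.\]
\end{proposition}

\paragraph{Order of the constants.}
The letter $c$ denotes various constants which depend only on $m$, $L$ and $\max_{s\in S}\|A_s\|$. In particular they do not depend on $\eps$. We fix $\eps$ so small that each of the finitely many products $c\eps$ below is at most $1/10$. Then we fix $R$ and the $W_\beta$.

The maps $\Pi_\beta$ are only continuous. Following Robinson's trick, we fix smooth maps $\Theta_\beta\colon M\to\End(\R^N)$ with
\[\sum_{\beta\in B_R}\|\Theta_\beta-\Pi_\beta\|\le\eps.\]
Finally $\delta=\cE(\phi)$ is taken small. We may assume $\delta>0$, since otherwise $h=\phi$ works. The symbols $O(\cdot)$ and $o(1)$ refer to $\delta\to0$, and are uniform in $X$, $\sigma$, $\phi$ and the points considered. By induction on the word length,
\begin{equation}\label{eq:near}
\phi(\sigma_\beta x)=\beta\phi(x)+O(\delta)\qquad(\beta\in B_R).
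\end{equation}

\paragraph{An exact projection.}
Let $\mathcal C$ be the Banach space of bounded continuous maps from $X$ to $\R^N$. For an operator given by a finite sum $Kv(x)=\sum_\beta K_\beta(x)v(\sigma_\beta x)$, put
\[[K]=\sup\Big\{\Big|\sum_\beta K_\beta(x)a_\beta\Big|:\ x\in X,\ a_\beta\in\R^N,\ |a_\beta|\le1\Big\}.\]
This quantity is attached to the family of coefficients. It bounds the norm of $K$ on $\mathcal C$. It is submultiplicative when products are expanded by the rule $\sigma_{\beta'}\sigma_\beta=\sigma_{\beta'\beta}$.

Let $\Pi$ and $\Theta$ be the operators with coefficients $\Pi_\beta\circ\phi$ and $\Theta_\beta\circ\phi$. Then $[\Pi]\le3m$ and $[\Theta-\Pi]\le\eps$. By \eqref{eq:near}, the coefficients of $\Pi^2-\Pi$ at $x$ differ by $o(1)$ from those of the map $w\mapsto(\Pi_y^2-\Pi_y)w(e)$, where $y=\phi(x)$. Hence $[\Pi^2-\Pi]\le2\eps$ for $\delta$ small. With $\Delta=\Theta-\Theta^2$, we get
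\begin{equation}\label{eq:theta}
[\Theta]\le c,\qquad[\Delta]\le c\eps.
\end{equation}

We correct $\Theta$ by the usual formula for almost idempotent elements of a Banach algebra:
\[Q=\tfrac12+\big(\Theta-\tfrac12\big)(1-4\Delta)^{-1/2},\]
where the last factor is defined by its power series. Since $(2\Theta-1)^2=1-4\Delta$, we have $Q^2=Q$. From \eqref{eq:theta} and the identity $(1-Q)\Theta=\Delta-(Q-\Theta)\Theta$, we get
\begin{equation}\label{eq:Q}
\|Q-\Theta\|\le c\eps,\qquad\|1-Q\|\le c,\qquad\|(1-Q)\Theta\|\le c\eps.
\end{equation}

\paragraph{The contraction.}
For $h\colon X\to\cU$, define the nonlinear average
\[\cW(h)(x)=\sum_{\beta\in B_R}W_\beta(\phi(x))\,f_{\beta^{-1}}\big(h(\sigma_\beta x)\big).\]
As $\sum_\beta W_\beta=I$, every equivariant map is fixed by $\cW$. For $v\in\mathcal C$ with $\|v\|\le\sqrt\delta$, write
\[\cW(\phi+v)-\phi=\Theta v+\cR(v),\qquad
\cR(v)(x)=\sum_\beta\cR_\beta\big(x,v(\sigma_\beta x)\big),\]
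where
\[\cR_\beta(x,a)=W_\beta(\phi(x))\big[f_{\beta^{-1}}(\phi(\sigma_\beta x)+a)-\phi(x)\big]-\Theta_\beta(\phi(x))\,a.\]

By \eqref{eq:near} we have $\|\cR(0)\|=O(\delta)$. Also, for $|a|\le\sqrt\delta$, the derivative of $\cR_\beta$ with respect to $a$ is $\Pi_\beta(\phi(x))-\Theta_\beta(\phi(x))+o(1)$. So for $\delta$ small,
\begin{equation}\label{eq:lipa}
\text{the Lipschitz constants of the $\cR_\beta$ in $a$ have sum at most }2\eps.
\end{equation}

Put
\[\Phi(v)=(1-Q)\big(\cW(\phi+v)-\phi\big)=(1-Q)\Theta v+(1-Q)\cR(v).\]
By \eqref{eq:Q} and \eqref{eq:lipa}, $\Phi$ is $\frac12$-Lipschitz on the ball $\{\|v\|\le\sqrt\delta\}$, and $\|\Phi(0)\|=O(\delta)$. For $\delta$ small it maps this ball into itself. Its fixed point $v=\lim_k\Phi^k(0)$ satisfies $\|v\|=O(\delta)$.

We set $h=\phi+v$ and $z=\cW(h)-h$. The fixed point equation reads $z=Q(\cW(h)-\phi)$. Therefore
\begin{equation}\label{eq:Qz}
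Qz=z.
\end{equation}

\subsection{Vanishing of the defect}

Put $\cE=\cE(h)$, and note that $\cE=O(\delta)$. We show that $\cE=0$, which proves $(a)$.

Fix $x\in X$. The family $(h(\sigma_\gamma x))_\gamma$ is an $\cE$-pseudo-orbit. For $\delta$ small, $(W)$ gives $y\in M$ such that
\[w(\gamma):=h(\sigma_\gamma x)-\gamma y\quad\text{satisfies}\quad|w(\gamma)|\le L\cE\qquad(\gamma\in B_{2R}).\]
We extend $w$ by $0$ outside $B_{2R}$. For $\gamma\in B_R$ we have $\phi(\sigma_\gamma x)=\gamma y+O(\delta)$. Using $\sum_\beta W_\beta=I$, we obtain
\begin{align*}
\cW(h)(\sigma_\gamma x)-\gamma y
&=\sum_\beta W_\beta(\phi(\sigma_\gamma x))\big[f_{\beta^{-1}}(\beta\gamma y+w(\beta\gamma))-f_{\beta^{-1}}(\beta\gamma y)\big]\\
&=\Pi_yw(\gamma)+o(1)\cE.
\end{align*}
In other words,
\begin{equation}\label{eq:z}
z(\sigma_\gamma x)=(\Pi_y-1)w(\gamma)+o(1)\cE\qquad(\gamma\in B_R).
\end{equation}

We insert this in $\Theta z(x)=\sum_\beta\Theta_\beta(\phi(x))z(\sigma_\beta x)$. Since $\sum_\beta\|\Theta_\beta(\phi(x))-\Pi_\beta(y)\|\le\eps+o(1)$, we get for $\delta$ small
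\[|\Theta z(x)|\le|(\Pi_y^2-\Pi_y)w(e)|+c\eps\cE\le c\eps\cE.\]
This holds for every $x$. By \eqref{eq:Qz} and \eqref{eq:Q} we have $\|z\|\le\|\Theta z\|+c\eps\|z\|$, and so $\|z\|\le c\eps\cE$.

Now \eqref{eq:z} shows that $|(\Pi_y-1)w|\le c\eps\cE$ on $B_1$. For $s\in S$, it follows that
\[|\nabla_yw(s,e)|\le|\nabla_y\Pi_yw(s,e)|+c\eps\cE\le c\eps\cE.\]
On the other hand,
\[h(\sigma_sx)-f_s(h(x))=sy+w(s)-f_s(y+w(e))=\nabla_yw(s,e)+o(1)\cE.\]
Taking the supremum over $x$ and $s$ gives $\cE\le c\eps\cE\le\cE/10$. Hence $\cE=0$.

\subsection{The estimate for Robbin's metric}

We now prove $(b)$. Here $X=M$, $\phi=\id$, and $\sigma$ tends to $\rho$ in the $C^1$ topology, so that $\delta\to0$.

For $b\ge1$, consider the Banach space of continuous maps $u\colon M\to\R^N$ with $\Lambda(u)<\infty$, with the norm
\[\|u\|_*=\max\big(\Lambda(u),\,b\|u\|\big).\]
Let $K$ be an operator as above, with Lipschitz coefficients. Write
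\[Ku(x)-Ku(x')=\sum_\beta K_\beta(x)\big(u(\sigma_\beta x)-u(\sigma_\beta x')\big)+\sum_\beta\big(K_\beta(x)-K_\beta(x')\big)u(\sigma_\beta x').\]
As the $\sigma_\beta$ are isometries of $d_\infty$, this gives
\[\Lambda(Ku)\le[K]\Lambda(u)+\|u\|\sum_\beta\Lip K_\beta,\qquad\text{so}\qquad
\|K\|_*\le[K]+\frac1b\sum_\beta\Lip K_\beta.\]

The coefficients of $\Theta$ and $\Delta$ are uniformly Lipschitz for $\sigma$ in a $C^1$-neighborhood of $\rho$. By \eqref{eq:theta} we can fix $b$, independently of $\sigma$, such that $\|\Theta\|_*\le c$ and $\|\Delta\|_*\le c\eps$. The series defining $Q$ then converges for $\|\cdot\|_*$, and \eqref{eq:Q} holds for this norm too.

As $\sigma\to\rho$, each $\cR_\beta$ converges in the $C^1$ topology, on a fixed neighborhood of $M\times\{0\}$, to a $C^1$ map which vanishes on $M\times\{0\}$. So the sum $\tau$ of the Lipschitz constants of the $\cR_\beta$ in $x$, on the set $\{|a|\le\sqrt\delta\}$, tends to $0$. Together with \eqref{eq:lipa}, this gives for $\|u\|\le\sqrt\delta$
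\[\|\cR(u)\|_*\le2\eps\|u\|_*+\tau',\qquad\text{where }\tau'=\tau+b\|\cR(0)\|\to0.\]
Consequently $\|\Phi(u)\|_*\le\frac12\|u\|_*+c\tau'$. All the iterates $\Phi^k(0)$ thus satisfy $\Lambda(\Phi^k(0))\le2c\tau'$, and so does their uniform limit $v$. For $\sigma$ close to $\rho$ we get $\Lambda(v)\le1/2$. This ends the proof of Proposition \ref{prop:correct}.\qed

\section{Construction of the averaging operator}\label{sec:avg}

We prove Proposition \ref{prop:avg}. We use twice the following consequence of Auerbach's lemma and the Hahn--Banach theorem: a subspace of dimension at most $m$ of a normed space is the range of a projection of norm at most $m$.

\subsection{Three lemmas}

The first lemma linearizes the shadowing property, as is done in \cite{PT} for $\Gamma=\Z$.

\begin{lemma}\label{lem:lin}
For all $x\in M$ and $w\in\ell^\infty$, there is $\xi\in T_xM$ such that $\|w-\hat\xi\|\le L\|\nabla_xw\|$.
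\end{lemma}

\begin{proof}
As $t\to0^+$, the family $(\gamma x+tw(\gamma))_\gamma$ is a $\delta_t$-pseudo-orbit with $\delta_t=t\|\nabla_xw\|+o(t)$. Fix $r$. By $(W)$ there are points $y_t\in M$ with
\[|\gamma x+tw(\gamma)-\gamma y_t|\le L\delta_t\qquad(\gamma\in B_r).\]
For $\gamma=e$ this shows that $(y_t-x)/t$ is bounded. Any limit value $\xi_r$ lies in $T_xM$ and satisfies $|w-\hat\xi_r|\le L\|\nabla_xw\|$ on $B_r$. The sequence $(\xi_r)_r$ is bounded, and we take for $\xi$ one of its limit values.
\end{proof}

For an integer $D\ge1$, consider the continuous function
\[\kappa_D(x)=\max_{\xi\in T_xM\setminus\{0\}}\ \frac{|\xi|}{\max_{\beta\in B_D}|\hat\xi(\beta)|}.\]
Where $\kappa_D$ is small, a solution of the linearized equation which is bounded on $B_D$ must be small at $e$. The next lemma says that an orbit rarely leaves this region.

\begin{lemma}[Counting lemma]\label{lem:count}
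Let $\eta>0$ and $D>(m+1)L/\eta$. For every $x\in M$, the set $\{\gamma\in\Gamma:\kappa_D(\gamma x)\ge\eta\}$ has at most $m\,\#B_{2D}$ elements.
\end{lemma}

\begin{proof}
Otherwise it contains elements $\gamma_0,\dots,\gamma_m$ at mutual distances greater than $2D$. Choose $\xi_i\in T_xM$ with $|\hat\xi_i(\gamma_i)|=1$ and $|\hat\xi_i|\le1/\eta$ on $B_D\gamma_i$. Put
\[\chi_i(\gamma)=\max\big(0,1-d(\gamma,\gamma_i)/D\big),\qquad w_i=\chi_i\hat\xi_i.\]
We have $\nabla_xw_i(s,\gamma)=(\chi_i(s\gamma)-\chi_i(\gamma))\,\hat\xi_i(s\gamma)$. This vanishes unless $s\gamma\in B_D\gamma_i$, and these balls are disjoint. So every combination $w=\sum_it_iw_i$ with $\max_i|t_i|=1$ satisfies
\[\|w\|\ge1,\qquad\|\nabla_xw\|\le\frac1{D\eta}.\]

The bounded functions of the form $\hat\xi$ make up a subspace of $\ell^\infty$ of dimension at most $m$. Let $p$ be a projection onto it of norm at most $m$. As there are $m+1$ coefficients, we can choose them so that $pw=0$. Let $\xi$ be given by Lemma \ref{lem:lin}. Then $\hat\xi$ is bounded and
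\[1\le\|w\|=\|(1-p)(w-\hat\xi)\|\le\frac{(m+1)L}{D\eta}<1,\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
For every $r$ there are continuous maps $J_\beta\colon M\to\End(\R^N)$, $\beta\in B_r$, such that $J_\beta(x)=J_\beta(x)A_e(\beta x)$ and such that $J_xw=\sum_\beta J_\beta(x)w(\beta)$ satisfies
\[J_xw\in T_xM,\qquad J_x\hat\xi=\xi,\qquad
\max_{B_r}\big|\widehat{J_xw}\big|\le2m\max_{B_r}|w|\]
for all $x\in M$, $\xi\in T_xM$ and $w\colon B_r\to\R^N$.
\end{lemma}

\begin{proof}
The map $\iota_x\colon\xi\mapsto\hat\xi|_{B_r}$ embeds $T_xM$ in $(\R^N)^{B_r}$, which we endow with the uniform norm. Given $x_0$, choose a left inverse $J^0$ of $\iota_{x_0}$ with $\|\iota_{x_0}J^0\|\le m$. For $x$ near $x_0$, the map $A_e(x)J^0\iota_x$ is an automorphism of $T_xM$. The operator
\[J_x=\big(A_e(x)J^0\iota_x\big)^{-1}A_e(x)J^0\]
depends continuously on $x$ and has the three displayed properties near $x_0$. These properties are convex in $J_x$, so a partition of unity gives a global choice. They are preserved when $J_\beta(x)$ is replaced by $J_\beta(x)A_e(\beta x)$.
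\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}

Let $\eta>0$ be small, to be fixed at the end. Take $D$ as in Lemma \ref{lem:count}, and put $n=m\,\#B_{2D}$. Choose a continuous function $a\colon M\to[0,1]$ which equals $0$ on $\{\kappa_D\le\eta\}$ and $1$ on $\{\kappa_D\ge2\eta\}$. For every $x$, there are at most $n$ elements $\alpha\in\Gamma$ with $a(\alpha x)\ne0$. Fix an integer $k\ge n/\eta$, put $r=k+D$ and $R=k+r$, and apply Lemma \ref{lem:local} with this $r$.

\paragraph{Definition of the operator.}
Let $x\in M$ and $w\colon\Gamma\to\R^N$. For $\alpha\in\Gamma$, define $\xi_\alpha\in T_xM$ by
\[\hat\xi_\alpha(\alpha)=\sum_{\beta\in B_r}J_\beta(\alpha x)\,w(\beta\alpha).\]
By Lemma \ref{lem:local} at the point $\alpha x$, we have $\xi_\alpha=\xi$ if $w=\hat\xi$, and in general
\begin{equation}\label{eq:xia}
|\hat\xi_\alpha|\le2m\|w\|\quad\text{on }B_r\alpha.
\end{equation}

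For $\gamma\in\Gamma$, define a weight $\nu_\gamma$ and a probability $\mu_\gamma$ on $\Gamma$ by
\[\nu_\gamma(\alpha)=a(\alpha x)\max\Big(0,1-\frac{d(\alpha,\gamma)}k\Big)+\eta\,\mathbf 1_{\{\alpha=\gamma\}},\qquad
\mu_\gamma=\frac{\nu_\gamma}{\|\nu_\gamma\|_{\ell^1}}.\]
We put
\[\Pi_xw(\gamma)=\sum_\alpha\mu_\gamma(\alpha)\,\hat\xi_\alpha(\gamma).\]
Then $\Pi_x\hat\xi=\hat\xi$ for every $\xi\in T_xM$, and $\|\Pi_x\|\le2m$ by \eqref{eq:xia}.

\paragraph{Estimate of $\nabla_x\Pi_x$.}
Fix $(s,\gamma)$ and $w$ with $\|w\|\le1$. We have
\[\nabla_x\Pi_xw(s,\gamma)=\hat\theta(s\gamma),\qquad\text{where }
\theta=\sum_\alpha\big(\mu_{s\gamma}(\alpha)-\mu_\gamma(\alpha)\big)\xi_\alpha.\]
Every $\alpha$ which contributes is at distance at most $k$ from $s\gamma$. So \eqref{eq:xia} gives
\begin{equation}\label{eq:var}
|\hat\theta|\le2m\,\|\mu_{s\gamma}-\mu_\gamma\|_{\ell^1}\quad\text{on }B_Ds\gamma.
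\end{equation}

If $\kappa_D(s\gamma x)<2\eta$, we bound the right-hand side by $4m$. The definition of $\kappa_D$ then gives $|\hat\theta(s\gamma)|\le8m\eta$.

If $\kappa_D(s\gamma x)\ge2\eta$, then $a(s\gamma x)=1$, so that $\|\nu_{s\gamma}\|_{\ell^1}\ge1$. Moreover
\[\|\nu_{s\gamma}-\nu_\gamma\|_{\ell^1}\le\frac nk+2\eta\le3\eta.\]
Hence $\|\mu_{s\gamma}-\mu_\gamma\|_{\ell^1}\le6\eta$, and \eqref{eq:var} gives $|\hat\theta(s\gamma)|\le12m\eta$.

In both cases, $\|\nabla_x\Pi_x\|\le12m\eta$.

\paragraph{Estimate of $\Pi_x^2-\Pi_x$.}
Let $\|w\|\le1$. By Lemma \ref{lem:lin}, $\Pi_xw=\hat\xi+w'$ with $\|w'\|\le12mL\eta$. Since $\Pi_x$ fixes $\hat\xi$,
\[\|(\Pi_x-1)\Pi_xw\|=\|(\Pi_x-1)w'\|\le12m(2m+1)L\eta.\]
We fix $\eta$ so that this bound and the previous one are at most $\eps/2$.

\paragraph{The coefficients.}
For fixed $\alpha$, the number $\mu_\gamma(\alpha\gamma)$ is a continuous function of the point $\gamma x$ alone. Therefore
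\[\Pi_xw(\gamma)=\sum_{\beta\in B_R}\Pi_\beta(\gamma x)w(\beta\gamma)\]
for some continuous maps $\Pi_\beta$, which satisfy $\Pi_\beta(x)=\Pi_\beta(x)A_e(\beta x)$. The identity $\Pi_x\hat\xi=\hat\xi$ means that $\sum_\beta\Pi_\beta(x)A_\beta(x)=A_e(x)$. Put
\[W_\beta(x)=\Pi_\beta(x)A_\beta(x)+\mathbf 1_{\{\beta=e\}}\big(I-A_e(x)\big).\]
Then $\sum_\beta W_\beta=I$ and $W_\beta(x)A_{\beta^{-1}}(\beta x)=\Pi_\beta(x)$.

It remains to make the $W_\beta$ smooth. We approximate them uniformly for $\beta\ne e$, and redefine $W_e$ so that the sum is still $I$. This changes $\Pi_x$ by an operator of arbitrarily small norm, uniformly in $x$. The three required inequalities follow.\qed

\section{Proof of Theorem \ref{thm:hyp}}

For $x\in M$ and $\gamma\in\Gamma$, we endow $T_xM$ with the norm $|\xi|_\gamma=|\hat\xi(\gamma)|$. The dual norm on $T_x^*M$ is also denoted by $|\cdot|_\gamma$.

\subsection{Reduction to a linear statement}

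\begin{proposition}\label{prop:linear}
Let $\Gamma$ be hyperbolic and let $\rho$ satisfy the strong transversality condition. Then there is $L>0$ with the following property. Let $x\in M$, and let $u\colon\Gamma\to T_xM$ satisfy $|u(s\gamma)-u(\gamma)|_{s\gamma}\le1$ for all $s$ and $\gamma$. Then there is $\xi\in T_xM$ with $|u(\gamma)-\xi|_\gamma\le L$ for all $\gamma$.
\end{proposition}

Let us deduce $(W)$, with the constant $L+1$. By Corollary \ref{cor:window} and Theorem \ref{thm:main}, this gives the first two assertions of Theorem \ref{thm:hyp}.

If $(W)$ fails, there are $r$, positive numbers $\delta_n\to0$, and $\delta_n$-pseudo-orbits $(x^n_\gamma)_\gamma$ in $M$ which no orbit approximates within $(L+1)\delta_n$ on $B_r$. For each $\gamma$, the sequence $(x^n_\gamma-\gamma x^n_e)/\delta_n$ is bounded. After extraction, $x^n_e$ converges to a point $x$, and each of these sequences converges to a vector $w(\gamma)\in T_{\gamma x}M$. In the limit, $|\nabla_xw|\le1$.

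Write $w(\gamma)=A_\gamma(x)u(\gamma)$ with $u(\gamma)\in T_xM$. Then $u$ satisfies the hypothesis of Proposition \ref{prop:linear}, which provides a vector $\xi$. For $y_n=\pi(x^n_e+\delta_n\xi)$ we have
\[\frac{x^n_\gamma-\gamma y_n}{\delta_n}\longrightarrow w(\gamma)-\hat\xi(\gamma).\]
The limit has norm at most $L$. As $B_r$ is finite, this is a contradiction for $n$ large.

\subsection{Proof of Proposition \ref{prop:linear}}

\paragraph{Reduction to $m+1$ points.}
The sets $\{\xi:|u(\gamma)-\xi|_\gamma\le L\}$ are compact and convex. By Helly's theorem, it suffices to find a common point when $\gamma$ ranges over a set $F$ with at most $m+1$ elements. By the Hahn--Banach theorem, it then suffices to prove that
\begin{equation}\label{eq:dual}
\sum_{\alpha\in F}\lambda_\alpha(u(\alpha))\le L\sum_{\alpha\in F}|\lambda_\alpha|_\alpha
\end{equation}
for all covectors $\lambda_\alpha\in T_x^*M$ with $\sum_\alpha\lambda_\alpha=0$. We put $\lambda_\alpha=0$ for $\alpha\notin F$.

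\paragraph{A spanning tree.}
We use Gromov's tree approximation in the following form. There is $c_0=c_0(\Gamma,S,m)$ such that $F$ lies in a finite subtree $T$ of the Cayley graph, whose leaves belong to $F$ and whose path metric satisfies $d_T\le d+c_0$.

To see this, add the points of $F$ one at a time, joining each by a geodesic to a nearest vertex $p$ of the current tree. By induction the paths of the current tree are uniform quasi-geodesics. So this tree is $q$-quasiconvex for a uniform $q$, by the Morse lemma. Let $\alpha$ be a vertex of the current tree and $\beta$ a vertex of the new segment. Then $d(\beta,[p,\alpha])\ge d(\beta,p)-q$. By hyperbolicity, $d(\beta,\alpha)\ge d(\beta,p)+d(p,\alpha)-q'$ for a uniform $q'$, which completes the induction.

\paragraph{A flow on the tree.}
For an oriented edge $(\gamma,\gamma')$ of $T$, let $j(\gamma,\gamma')\in T_x^*M$ be the sum of the $\lambda_\alpha$ over the vertices $\alpha$ which lie on the side of $\gamma'$. Then
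\[j(\gamma',\gamma)=-j(\gamma,\gamma'),\qquad\sum_{\gamma'}j(\gamma,\gamma')=-\lambda_\gamma,\]
where $\gamma'$ ranges over the neighbors of $\gamma$ in $T$. Put $\Psi(\gamma)=\max_{\gamma'}|j(\gamma,\gamma')|_\gamma$. Orient the edges away from a root, so that each vertex is the head of at most one edge. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_\alpha\lambda_\alpha(u(\alpha))=\sum_{(\gamma,\gamma')}j(\gamma,\gamma')\big(u(\gamma')-u(\gamma)\big)\le\sum_{\gamma\in T}\Psi(\gamma).
\end{equation}

Transversality enters only through the next lemma. Its proof is a compactness argument of the kind used by Ma\~n\'e \cite{Ma77} for $\Gamma=\Z$.

\begin{lemma}\label{lem:max}
There is an integer $n\geq1$, independent of $x$, $F$, $T$ and $\lambda$, such that for every vertex $\gamma$ of $T$,
\[\Psi(\gamma)\le\frac12\max_{d_T(\gamma,\alpha)\le n}\Psi(\alpha)+n\max_{d_T(\gamma,\alpha)\le n}|\lambda_\alpha|_\alpha.\]
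\end{lemma}

\begin{proof}
Suppose that for every $n$ there is a counterexample $(x_n,T_n,\lambda^n,\gamma_n)$. We translate $T_n$ on the right by $\gamma_n^{-1}$, replace $x_n$ by $\gamma_nx_n$, and transport the covectors by the derivative. After rescaling, we may thus assume that $\gamma_n=e$ and $\Psi_n(e)=1$. On the ball of radius $n$ of $T_n$ centered at $e$, we then have $\Psi_n\le2$ and $|\lambda^n_\alpha|_\alpha\le1/n$.

After extraction, $x_n$ converges to a point $x$, the trace of $T_n$ on each ball of $\Gamma$ is eventually constant, and the flows $j_n$ converge on each edge. Since $d_{T_n}\le d+c_0$, the limit graph $T$ is a tree which contains $e$ and satisfies $d_T\le d+c_0$. The limit flow $j$ takes its values in $T_x^*M$ and satisfies
\[\sum_{\gamma'}j(\gamma,\gamma')=0,\qquad\Psi\le2,\qquad\Psi(e)=1.\]

Every finite subtree of $T$ has at most $m+1$ leaves. So $T$ consists of a finite tree with $k\le m+1$ disjoint rays attached. As $d_T\le d+c_0$, these rays are quasi-geodesics which converge to pairwise distinct points $\zeta_1,\dots,\zeta_k$ of $\partial\Gamma$.

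Along the $i$-th ray, oriented outwards, $j$ is a constant covector $\omega_i$. By conservation of the flow, $\sum_i\omega_i=0$, and the value of $j$ on any edge is a sum of some of the $\omega_i$, up to sign. As $\Psi(e)=1$, the $\omega_i$ are not all zero.

For $\xi\in E^s(x,\zeta_i)$ and $\gamma$ on the $i$-th ray, we have $|\omega_i(\xi)|\le2|\xi|_\gamma$, which tends to $0$ along the ray. So $\omega_i$ annihilates $E^s(x,\zeta_i)$. The relation $\sum_i\omega_i=0$ now contradicts the strong transversality condition.
\end{proof}

We return to the finite tree $T$. Iterating Lemma \ref{lem:max} gives
\[\Psi(\gamma)\le n\sum_{i\ge0}2^{-i}\sum_{d_T(\gamma,\alpha)\le(i+1)n}|\lambda_\alpha|_\alpha.\]
As $T$ has at most $m+1$ leaves, a ball of radius $\ell$ in $T$ has at most $(m+1)\ell+1$ vertices. Summing over $\gamma$, we get
\[\sum_{\gamma\in T}\Psi(\gamma)\le L\sum_\alpha|\lambda_\alpha|_\alpha,\qquad
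L=n\sum_{i\ge0}2^{-i}\big((m+1)(i+1)n+1\big).\]
With \eqref{eq:parts}, this proves \eqref{eq:dual} and the proposition.\qed

\subsection{The converse for free groups}

Let $\Gamma$ be free, and let $S$ consist of $e$, a basis and its inverses, so that the Cayley graph is a tree. Suppose that $\rho$ has the Lipschitz shadowing property with constant $L$, and fix $x\in M$.

We first claim that the conclusion of Proposition \ref{prop:linear} holds on every subtree $T$ containing $e$, for any $u\colon T\to T_xM$ which satisfies its hypothesis on the edges of $T$. Suppose that $T$ is finite, and let $\mathrm{pr}\colon\Gamma\to T$ be the nearest point retraction. The family
\[x_\gamma=f_\gamma\big(x+t\,u(\mathrm{pr}(\gamma))\big)\]
satisfies $x_{s\gamma}=sx_\gamma$ on every edge which is not in $T$. So it is a $(t+o(t))$-pseudo-orbit. Letting $t\to0$ as in Lemma \ref{lem:lin} gives the vector $\xi$. The case of an infinite subtree follows by exhaustion.

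Next, let $T$ be the ray from $e$ to a point $\zeta$, and let $\xi\in T_xM$ be such that $|\xi|_\gamma$ is bounded on $T$. We claim that $\xi\in E^s(x,\zeta)$. Otherwise there is $\eta>0$ such that $|\xi|_\gamma\ge\eta\sup_{\alpha\in T}|\xi|_\alpha>0$ for infinitely many $\gamma\in T$. By the first claim, Lemma \ref{lem:lin} holds for bounded tangent fields along $T$. The proof of Lemma \ref{lem:count}, with $T$ in place of $\Gamma$ and with multiples of $\xi$ as the vectors $\xi_i$, then gives a contradiction.

Finally, let $\zeta_1,\dots,\zeta_k$ be pairwise distinct, let $T$ be the union of the rays from $e$ to these points, and let $\xi_1,\dots,\xi_k\in T_xM$. Choose pairwise disjoint tails of the rays. Put $u=\xi_i$ on the $i$-th tail, and $u=0$ on the rest of $T$. Only finitely many increments of $u$ are nonzero, so the first claim applies to a multiple of $u$. It gives $\xi\in T_xM$ such that $|\xi-\xi_i|_\gamma$ is bounded along the $i$-th ray, for every $i$. By the second claim, $\xi-\xi_i\in E^s(x,\zeta_i)$.

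Thus the map $T_xM\to\prod_iT_xM/E^s(x,\zeta_i)$ is onto, which is the strong transversality condition. This completes the proof of Theorem \ref{thm:hyp}.\qed

\end{document}
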